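\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pd}{pd}
\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\VL}{\mathrm{V}=\mathrm{L}}

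\begin{document}
\title{The Whitehead problem over commutative Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Whitehead problem for a commutative Noetherian ring $R$ asks whether a module $M$ of finite projective dimension is projective as soon as $\Ext^i_R(M,R)=0$ for all $i>0$. We prove that this holds for all countably generated $M$ if and only if no quotient of $R$ is a complete local domain of dimension one. Under the axiom of constructibility, the same criterion decides the problem for all modules when $R$ has cardinality at most the continuum, and the answer is positive for every algebra essentially of finite type over an arbitrary field. This extends theorems of Stein, Shelah, Gerstner--Kaup--Weidner and Becker--Fuchs--Shelah from principal ideal domains to rings of any Krull dimension. The main step is to determine the rings over which a tower of finitely generated modules with vanishing $\limone$ must be Mittag-Leffler. As an application, we characterize the rings over which all finitely generated modules with zero socle are slender.
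\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The letter $R$ always stands for a commutative Noetherian ring, and we work in ZFC unless a further axiom is named. We call an $R$-module $M$ a \emph{Whitehead module} if $\Ext^i_R(M,R)=0$ for all $i>0$. The Whitehead problem for $R$ asks whether the following statement is true.
\begin{itemize}
\item[$(\W)$] Every Whitehead $R$-module of finite projective dimension is projective.
\end{itemize}
For an infinite cardinal $\kappa$, we denote by $(\W_\kappa)$ the restriction of $(\W)$ to $\kappa$-generated modules, that is, to modules generated by at most $\kappa$ elements.

Over a principal ideal domain, $(\W)$ is the classical assertion that $\Ext^1_R(M,R)=0$ forces $M$ to be free. For other rings, the higher Ext modules and the finiteness of the projective dimension are needed to exclude trivial counterexamples, such as the simple $\Z[x]$-modules and the non-free modules over $\Z/4\Z$.

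Stein \cite{St} proved $(\W_{\aleph_0})$ for $\Z$. Shelah \cite{Sh1,Sh2} showed that $(\W)$ for $\Z$ follows from the axiom of constructibility $\VL$, and is independent of ZFC. These results were extended to principal ideal domains other than complete discrete valuation rings. Such a domain satisfies $(\W_{\aleph_0})$ by Gerstner, Kaup and Weidner \cite{GKW}. If its cardinality is at most $\aleph_1$, then it satisfies $(\W)$ under $\VL$, by Becker, Fuchs and Shelah \cite{BFS}. The last paper also gives a reduction to small modules over more general domains. In the opposite direction, it is consistent that $(\W)$ fails for every non-Artinian $R$, see Eklof and Shelah \cite{ES1} and Trlifaj \cite{Tr}.

It remains to find the rings for which the theorems of Stein and Shelah hold. To our knowledge, this has not been done beyond Krull dimension one, even for countably generated modules. In this paper we show that there is a single obstruction. Let us say that $R$ is \emph{nowhere complete} if there is no prime ideal $\fp$ for which $R/\fp$ is a complete local ring of dimension one. Countable rings, Jacobson rings and rings of convergent complex power series are examples. Our first main result needs no hypothesis on the cardinality or the dimension of $R$.

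\begin{theorem}[Theorems \ref{countable} and \ref{slender}]\label{intro 1}
The following conditions are equivalent:
\begin{enumerate}
\item $R$ is nowhere complete;
\item every tower $(T_n)$ of finitely generated $R$-modules with $\limone T_n=0$ is Mittag-Leffler;
\item $R$ satisfies $(\W_{\aleph_0})$;
\item every finitely generated $R$-module with zero socle is slender.
\end{enumerate}
\end{theorem}

For countable rings, (2) is a case of Gray's theorem \cite{Gr} on towers of countable groups. Its proof is a counting argument, which is not available for uncountable rings. At the other extreme, Jensen \cite[Th\'eor\`eme 8.1]{Je} characterized the finite products of complete local rings by the vanishing of $\Ext^{>0}_R(F,N)$ for all flat $F$ and all finitely generated $N$.

The second main result concerns modules of arbitrary size.

\begin{theorem}[Theorem \ref{main}]\label{intro 2}
Assume $\VL$.
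\begin{enumerate}
\item If $|R|\leq 2^{\aleph_0}$, then $R$ satisfies $(\W)$ if and only if $R$ is nowhere complete.
\item If $R$ is essentially of finite type over a field of any cardinality, then $R$ satisfies $(\W)$.
\end{enumerate}
Whenever $(\W)$ holds, every non-zero $R$-module $M$ of finite projective dimension satisfies
$$\pd_RM=\sup\{\,i\mid \Ext^i_R(M,R)\neq 0\,\}.$$
\end{theorem}

The theorem cannot be proved in ZFC, and the bound on $|R|$ in (1) cannot be raised, see Remark \ref{sharp}. We do not characterize $(\W)$ for arbitrary rings beyond this bound.

Section 2 fixes the terminology and reduces $(\W)$ to projective dimension one.

Section 3 is the core of the paper. There we start from a finitely generated module which is complete for some non-stationary filtration, and produce a complete local quotient of $R$ of dimension one.

In Section 4, we deduce the equivalence of the first three conditions of Theorem \ref{intro 1}.

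In Section 5, we use derivations to prove $(\W_\kappa)$, in ZFC, for algebras essentially of finite type over a field with more than $\kappa$ elements.

Section 6 completes the proof of Theorem \ref{intro 2}. The induction on cardinals used there is Shelah's; our contribution is to establish the cases from which it starts.

Section 7 deals with slender modules.

\section{Whitehead modules and filtrations}

This section collects a few elementary facts.\medskip

Let $\kappa$ be an infinite cardinal. A $\kappa$-generated module is a directed union of at most $\kappa$ Noetherian submodules. Hence all its submodules are $\kappa$-generated, and it has a resolution by $\kappa$-generated free modules.

\begin{lemma}\label{reduction}
For an infinite cardinal $\kappa$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ satisfies $(\W_\kappa)$;
\item every $\kappa$-generated module $M$ with $\pd_RM\leq 1$ and $\Ext^1_R(M,R)=0$ is projective;
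\item $\pd_RM=\sup\{\,i\mid\Ext^i_R(M,R)\neq0\,\}$ for every non-zero $\kappa$-generated module $M$ of finite projective dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Assume (2), let $M$ be as in (3), and set $n=\pd_RM$. If $n=0$, then $\Hom_R(M,R)\neq0$. If $n>0$, then $M$ has a $\kappa$-generated $(n-1)$st syzygy $M'$, and $\pd_RM'=1$. Thus $\Ext^n_R(M,R)\cong\Ext^1_R(M',R)\neq0$.
\end{proof}

A \emph{tower} is an inverse system $T_0\leftarrow T_1\leftarrow\cdots$ of modules. It is \emph{Mittag-Leffler} if, for each $m$, the image of $T_{m+n}\to T_m$ is independent of $n$ for $n\gg0$. The functor $\limone$ on towers is right exact, and is unchanged by discarding finitely many terms.

By a \emph{filtration} of a module $L$ we mean a chain of submodules
$$L=L_0\supseteq L_1\supseteq L_2\supseteq\cdots.$$
It is \emph{stationary} if $L_n=L_{n+1}$ for $n\gg0$, and \emph{complete} if $L\to\varprojlim L/L_n$ is surjective. We do not require $\bigcap_nL_n=0$. A \emph{tail} of $(L_n)$ is the filtration $(L_{m+n})_{n\geq0}$ of $L_m$ for some $m$.

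\begin{lemma}\label{complete}
A filtration $(L_n)$ of $L$ is complete if and only if $\limone L_n=0$. In this case its tails are complete, and so is its image in any quotient of $L$.
\end{lemma}

\begin{proof}
The exact sequences $0\to L_n\to L\to L/L_n\to0$ identify $\limone L_n$ with the cokernel of $L\to\varprojlim L/L_n$. The second assertion follows from the two properties of $\limone$ recalled above.
\end{proof}

\begin{example}\label{examples}
(i) If $|R|<2^{\aleph_0}$, then $R$ is nowhere complete. Indeed, for a non-zero non-unit $a$ of a complete local domain, the sums $\sum_n\epsilon_na^n$ with $\epsilon_n\in\{0,1\}$ are pairwise distinct.

(ii) Every Noetherian Jacobson ring is nowhere complete, since a local Jacobson domain is a field. This applies to affinoid algebras over a non-archimedean field.

(iii) The ring $\C\{x_1,\dots,x_n\}$ of convergent power series is nowhere complete. By Noether normalization, each of its one-dimensional quotient domains is finite and free over a subring $\C\{t\}$, and the latter is not $t$-adically complete.
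\end{example}

\section{Filtrations and complete local quotients}

The aim of this section is the following theorem. Note that the filtration is arbitrary; it need not be related to the powers of an ideal.

\begin{theorem}\label{core}
Let $L$ be a finitely generated $R$-module with a complete filtration which is not stationary. Then there is $\fp\in\Supp L$ such that $R/\fp$ is a complete local ring of dimension one.
\end{theorem}

We prepare three lemmas. Call a filtration $(L_n)$ of $L$ \emph{critical} if it is not stationary, while $(K+L_n)$ is stationary for every non-zero submodule $K$ of $L$. Any tail of a critical filtration is critical.

\begin{lemma}\label{critical}
Let $(L_n)$ be a critical filtration of a finitely generated module $L$. Then every $L_n$ is non-zero and $\bigcap_nL_n=0$. After passing to a tail, the following hold as well:
\begin{enumerate}
\item $\fp=\ann_RL$ is a prime ideal, and $D=R/\fp$ is not a field;
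\item $L$ is a torsion-free $D$-module, and every $L/L_n$ is a torsion $D$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
No $L_n$ is zero, since the filtration is not stationary. For $K=\bigcap_nL_n$ we have $K+L_n=L_n$, so that $K=0$.

The ideals $\ann_RL_n$ form an ascending chain. Passing to a tail, we may assume that they are all equal to $\fp=\ann_RL$. Let $0\neq x\in L$ and $a\in\ann_Rx$. There is $m$ with $L_m\subseteq Rx+L_n$ for all $n$. Then $aL_m\subseteq\bigcap_nL_n=0$, and hence $a\in\fp$. Thus every non-zero element of $L$ has annihilator $\fp$. It follows that $\fp$ is prime and that $L$ is torsion-free over $D$. Since $L$ is not Artinian, $D$ is not a field. Finally, passing to a further tail, we may assume that all $L_n$ have the same rank over $D$.
\end{proof}

The next lemma transfers completeness from the module to the ring. Its first step is the successive approximation from the proof of the open mapping theorem.

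\begin{lemma}\label{transfer}
Let $(L_n)$ be a complete critical filtration of a finitely generated module $L$, satisfying {\rm(1)} and {\rm(2)} of Lemma \ref{critical}. Set $I_n=\ann_D(L/L_n)$. Then every $I_n$ is non-zero, every non-zero ideal of $D$ contains some $I_n$, and $D\to\varprojlim D/I_n$ is bijective.
\end{lemma}

\begin{proof}
We have $I_n\neq0$ because $L/L_n$ is finitely generated and torsion. Note also that $L\cong\varprojlim L/L_n$. We first show that
\begin{equation}\label{open}
\text{for each $0\neq a\in D$, there is $n$ such that $L_n\subseteq aL$.}
\end{equation}
For every $j$, the submodule $aL_j$ is non-zero, so the chain $(aL_j+L_n)_n$ is constant from some index $n_j$ on. We may take $n_0<n_1<\cdots$. Then
$$L_{n_j}\subseteq aL_j+L_{n_{j+1}}\quad\text{for all }j\geq 0.$$
Given $x\in L_{n_0}$, we can therefore choose elements $y_j\in L_j$ successively so that $x-a(y_0+\dots+y_j)\in L_{n_{j+1}}$. By completeness, there is $y\in L$ with $y-(y_0+\dots+y_j)\in L_{j+1}$ for all $j$. Hence $x-ay\in\bigcap_nL_n=0$, which proves (\ref{open}).

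Set $E=\varprojlim D/I_n$, and let $J_n$ be the kernel of $E\to D/I_n$. The ring $E$ acts $D$-linearly on $L=\varprojlim L/L_n$, and an element $\xi\in E$ lies in $J_n$ if and only if $\xi L\subseteq L_n$. In particular, the action is faithful. Writing $H=\End_D(L)$, we obtain inclusions
$$D\subseteq E\subseteq H.$$
Thus $E$ is a finitely generated $D$-module.

Let $0\neq a\in D$. By the Artin--Rees lemma, there is $c>0$ with $a^cH\cap E\subseteq aE$. By (\ref{open}), there is $n$ with $L_n\subseteq a^cL$. Every element of $J_n$ maps $L$ into $a^cL$, and so belongs to $a^cH$, as $L$ is torsion-free. Therefore $J_n\subseteq aE$. Since $E=D+J_n$, we get $E/D=a(E/D)$.

Every maximal ideal of $D$ contains a non-zero element, so Nakayama's lemma yields $E=D$. The inclusion $J_n\subseteq aE$ now reads $I_n\subseteq aD$.
\end{proof}

The last lemma uses a variant of countable prime avoidance, which is known for complete local rings by Burch \cite{Bu} and Sharp and V\'amos \cite{SV}.

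\begin{lemma}\label{curve}
Let $D$ be a Noetherian domain which is not a field, and let $I_0\supseteq I_1\supseteq\cdots$ be non-zero ideals. Suppose that every non-zero ideal contains some $I_n$, and that $D\to\varprojlim D/I_n$ is bijective. Then $D$ is a complete local ring of dimension one.
\end{lemma}

\begin{proof}
Fix a maximal ideal $\fm$. Discarding finitely many $I_n$, we may assume that $I_0\subseteq\fm$. Let $X_n$ be the set of primes of height one containing $I_n$. These sets are finite and increasing, and every prime of height one belongs to one of them.

Suppose that $\fm$ has height at least two. We construct elements $g_n\in\fm$ such that $g_{n+1}-g_n\in I_n$ and $g_n$ lies in no member of $X_n$. The element $g_0$ exists by prime avoidance. Given $g_n$, let $Y$ be the set of members of $X_{n+1}$ containing $g_n$. No member of $Y$ contains $I_n$, and distinct primes of height one are incomparable. Hence prime avoidance gives an element
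$$h\in I_n\cdot\prod_{\fq\in X_{n+1}\setminus Y}\fq$$
which lies in no member of $Y$. Then $g_{n+1}=g_n+h$ has the required properties.

By assumption, there is $g\in D$ with $g-g_n\in I_n$ for all $n$. This element belongs to $\fm$, but to no prime of height one, which contradicts Krull's principal ideal theorem. As $\fm$ was arbitrary, we conclude that $\dim D=1$.

Each $D/I_n$ is now Artinian. Let $e_n\in D/I_n$ be the idempotent of its local factor at $\fm$. The $e_n$ are compatible, so they come from a non-zero idempotent of $D$, which must be $1$. Thus $\fm$ is the only maximal ideal containing any $I_n$, and hence the only maximal ideal of $D$. Finally, each $I_n$ contains a power of $\fm$ and each power of $\fm$ contains some $I_n$. Therefore $D$ is $\fm$-adically complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Choose a submodule $K$ of $L$ which is maximal among those for which $(K+L_n)$ is not stationary. The induced filtration of $L/K$ is critical. Pass to a tail of it as in Lemma \ref{critical}. This tail is complete by Lemma \ref{complete}, and the resulting prime $\fp$ belongs to $\Supp L$. Now apply Lemmas \ref{transfer} and \ref{curve} to $D=R/\fp$.
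\end{proof}

\begin{corollary}\label{ML}
Suppose that $R$ is nowhere complete. If $(T_n)$ is a tower of finitely generated $R$-modules with $\limone T_n=0$, then $(T_n)$ is Mittag-Leffler.
\end{corollary}

\begin{proof}
Fix $m$, and let $L_n$ be the image of $T_{m+n}\to T_m$. The tower $(L_n)$ is a quotient of $(T_{m+n})_n$, so that $\limone L_n=0$. By Lemma \ref{complete} and Theorem \ref{core}, the filtration $(L_n)$ of $T_m$ is stationary.
\end{proof}

\section{Countably generated modules}

We now determine the rings satisfying $(\W_{\aleph_0})$. The first proposition rests on the familiar link between the Mittag-Leffler condition and direct sums of towers, cf.\ \cite{Em}.

\begin{proposition}\label{sums}
Suppose that $R$ is nowhere complete. Let $M$ be a countably generated module, $N$ a finitely generated module, and $i>0$. If $\Ext^i_R(M,N)=0$, then $\Ext^i_R(M,N^{(I)})=0$ for every set $I$.
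\end{proposition}

\begin{proof}
Write $M$ as the union of an ascending sequence of finitely generated submodules $M_n$. For any module $N'$, the telescope sequence $0\to\bigoplus_nM_n\to\bigoplus_nM_n\to M\to0$ induces an exact sequence
$$0\to\limone\Ext^{i-1}_R(M_n,N')\to\Ext^i_R(M,N')\to\varprojlim\Ext^i_R(M_n,N')\to0.$$
Set $T_n=\Ext^{i-1}_R(M_n,N)$ and $U_n=\Ext^i_R(M_n,N)$. Taking $N'=N$, we see that $\limone T_n=0$ and $\varprojlim U_n=0$. Hence $(T_n)$ is Mittag-Leffler by Corollary \ref{ML}.

For $N'=N^{(I)}$, the two towers become $(T_n^{(I)})$ and $(U_n^{(I)})$. The first is again Mittag-Leffler, so its $\limone$ vanishes. The limit of the second embeds in $(\varprojlim U_n)^I=0$.
\end{proof}

\begin{proposition}\label{counterexample}
If $R$ is not nowhere complete, then there is a countably generated Whitehead $R$-module of projective dimension one.
\end{proposition}

\begin{proof}
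Let $D=R/\fp$ be a complete local domain of dimension one, and take $t\in R$ whose image in $D$ is a non-zero non-unit. Let $K$ be the Koszul complex on a finite set of generators of $\fp$, and let
$$T=(R^{(\N)}\longrightarrow R^{(\N)}),\qquad e_n\longmapsto e_n-te_{n+1},$$
be the usual free resolution of $R[1/t]$. Then $X=T\otimes_RK$ is a bounded complex of countably generated free modules, and $H_0(X)=D[1/t]\neq0$.

We claim that $\Hom_R(X,R)\cong\Hom_R(T,\Hom_R(K,R))$ is acyclic. Since products are exact, it suffices to show that
$$H^{\N}\longrightarrow H^{\N},\qquad (h_n)\longmapsto(h_n-th_{n+1}),$$
is bijective for each cohomology module $H$ of $\Hom_R(K,R)$. Such an $H$ is a finitely generated $D$-module, so it is $t$-adically separated and complete. Hence the map has the inverse $(h_n)\mapsto(\sum_{j\geq0}t^jh_{n+j})$, and the claim follows.

Among the non-acyclic bounded complexes $Y$ of countably generated projective modules for which $\Hom_R(Y,R)$ is acyclic, choose one with the fewest non-zero terms. Let $n$ be the largest index with $Y_n\neq0$, and consider $d:Y_n\to Y_{n-1}$. The map $\Hom_R(d,R)$ is surjective. As linear forms separate the elements of $Y_n$, it follows that $d$ is injective. Thus its cokernel $M$ satisfies $\pd_RM\leq1$ and $\Ext^1_R(M,R)=0$. If $M$ were projective, then $Y$ would be homotopy equivalent to $0\to M\to Y_{n-2}\to\cdots$, contrary to the choice of $Y$.
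\end{proof}

\begin{theorem}\label{countable}
The following conditions are equivalent:
\begin{enumerate}
\item $R$ is nowhere complete;
\item every tower $(T_n)$ of finitely generated $R$-modules with $\limone T_n=0$ is Mittag-Leffler;
\item $R$ satisfies $(\W_{\aleph_0})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{ML} shows that (1) implies (2). Conversely, if $R/\fp$ is complete local of dimension one, then the powers of its maximal ideal form a tower violating (2). By Proposition \ref{counterexample}, (3) implies (1).

Assume (1), and let $M$ be countably generated with $\pd_RM\leq1$ and $\Ext^1_R(M,R)=0$. By Proposition \ref{sums}, we have $\Ext^1_R(M,P)=0$ for every projective module $P$. Hence a projective resolution $0\to P\to G\to M\to0$ splits. Now (3) follows from Lemma \ref{reduction}.
\end{proof}

\section{Algebras over large fields}

In this section, $R$ is essentially of finite type over a field $k$, and $\kappa$ is an infinite cardinal with $\kappa<|k|$. We prove $(\W_\kappa)$ without any additional axiom. The idea is to solve one linear system whose right-hand sides are independent transcendentals, and then to differentiate the solution.

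\begin{lemma}\label{derivation}
Let $\Sigma\subseteq R$ and $I$ be sets of cardinality at most $\kappa$, and let $(e_i)_{i\in I}$ be the standard basis of $R^{(I)}$. Then there are elements $t_i\in R$ and an additive map $\delta:R\to R^{(I)}$ such that
$$\delta(t_i)=e_i,\qquad \delta(ar)=a\delta(r)\qquad(i\in I,\ a\in\Sigma,\ r\in R).$$
\end{lemma}

\begin{proof}
Write $R=S^{-1}A$, where $A$ is a finitely generated $k$-algebra. There are a subfield $k_0\subseteq k$ with $|k_0|\leq\kappa$ and a finitely generated $k_0$-algebra $A_0$ such that $A=A_0\otimes_{k_0}k$. Enlarging $k_0$, we may assume that each element of $\Sigma$ has the form $b/s$ with $b\in A_0$ and $s\in S\cap A_0$. Let $T$ be a transcendence basis of $k$ over $k_0$. Since $|k|>\kappa$, we have $|T|>\kappa$. Choose distinct elements $t_i\in T$ for $i\in I$.

Let $k_1$ be the separable closure of $k_0(T)$ in $k$, and set
$$A_1=A_0\otimes_{k_0}k_1,\qquad R_1=(S\cap A_1)^{-1}A_1.$$
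The extension $k/k_1$ is trivial or purely inseparable, so every element of $S$ has a positive power in $S\cap A_1$. Thus $R=R_1\otimes_{k_1}k$, and a $k_1$-linear retraction $k\to k_1$ induces an $R_1$-linear retraction $\pi:R\to R_1$.

The elements $dt$ with $t\in T$ form a basis of $\Omega_{k_1/k_0}$. Hence there is a $k_0$-derivation $k_1\to k_1^{(I)}$ sending $t_i$ to $e_i$. It extends to an $A_0$-derivation $A_1\to A_1^{(I)}$, and then, by the quotient rule, to an $A_0$-derivation $\partial:R_1\to R_1^{(I)}\subseteq R^{(I)}$. The elements of $\Sigma$ lie in $R_1$ and are killed by $\partial$. Therefore $\delta=\partial\pi$ has the required properties.
\end{proof}

\begin{proposition}\label{large field}
The ring $R$ satisfies $(\W_\kappa)$.
\end{proposition}

\begin{proof}
We verify (2) of Lemma \ref{reduction}. Let $M$ be $\kappa$-generated, with $\pd_RM\leq1$ and $\Ext^1_R(M,R)=0$. Adding $R^{(\kappa)}$ to both terms of a resolution by $\kappa$-generated projective modules, we obtain by Eilenberg's swindle an exact sequence
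$$0\to R^{(I)}\xrightarrow{\ \varphi\ }R^{(J)}\to M\to0,\qquad |I|,|J|\leq\kappa.$$
Write $\varphi(e_i)=\sum_ja_{ij}f_j$, where $(f_j)$ is the standard basis of $R^{(J)}$. Apply Lemma \ref{derivation} to the set $\Sigma$ of all $a_{ij}$. Since $\Hom_R(\varphi,R)$ is surjective, there are $y_j\in R$ such that $\sum_ja_{ij}y_j=t_i$ for all $i$. Define an $R$-linear map $\psi:R^{(J)}\to R^{(I)}$ by $\psi(f_j)=\delta(y_j)$. All the sums being finite, we have
$$\psi\varphi(e_i)=\sum_ja_{ij}\delta(y_j)=\delta\Big(\sum_ja_{ij}y_j\Big)=\delta(t_i)=e_i.$$
Thus $\varphi$ splits, and $M$ is projective.
\end{proof}

\begin{corollary}\label{eft}
Every algebra essentially of finite type over a field is nowhere complete and satisfies $(\W_{\aleph_0})$.
\end{corollary}

\begin{proof}
The two assertions are equivalent by Theorem \ref{countable}. Use Example \ref{examples} (i) if the field is countable, and Proposition \ref{large field} otherwise.
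\end{proof}

\section{Modules of arbitrary cardinality}

We return to an arbitrary commutative Noetherian ring $R$ and pass from small modules to all modules. The method is that of Shelah \cite{Sh1,Sh2}, see also \cite{BFS} and \cite[Chapter XII]{EM}. We give the details, since $R$ is neither hereditary nor countable.\medskip

Two results from set theory are used. The first is Shelah's singular compactness theorem \cite{Sh2}, in the form given by \cite[Theorem IV.3.7]{EM} or \cite[Theorem 7.29]{GT} for the class of projective modules.

\begin{theorem}\label{singular}
Let $\kappa$ be a singular cardinal and $M$ a $\kappa$-generated module. Suppose that, for every regular uncountable $\mu<\kappa$, there is a set $\mathcal S_\mu$ of projective submodules of $M$, each generated by fewer than $\mu$ elements, such that:
\begin{enumerate}
\item $0\in\mathcal S_\mu$, and each subset of $M$ of cardinality less than $\mu$ is contained in a member of $\mathcal S_\mu$;
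\item $\mathcal S_\mu$ is closed under unions of well-ordered chains of length less than $\mu$.
\end{enumerate}
Then $M$ is projective.
\end{theorem}

The second is R.~B.~Jensen's diamond principle, see \cite[\S VI.1]{EM}. Recall also that $\VL$ implies the generalized continuum hypothesis GCH.

\begin{theorem}\label{diamond}
Assume $\VL$. Let $\kappa$ be a regular uncountable cardinal, $S\subseteq\kappa$ a stationary subset, and $Y$ a non-empty set with $|Y|\leq\kappa$. Let $J$ be a set of cardinality $\kappa$ which is the union of a continuous increasing chain $(B_\alpha)_{\alpha<\kappa}$ of sets of smaller cardinality. Then there are maps $h_\alpha:B_\alpha\to Y$ for $\alpha\in S$ such that every map $h:J\to Y$ restricts to $h_\alpha$ for some $\alpha\in S$.
\end{theorem}

Let $M$ be a module with $\pd_RM\leq1$. Well-order a generating set of least cardinality, and discard each element lying in the span of its predecessors. This leaves a generating family $(x_j)_{j\in J}$. Set $G=R^{(J)}$, and let $P$ be the kernel of the resulting map $G\to M$. Then $P$ is projective, so Kaplansky's theorem gives $P=\bigoplus_{i\in I}Q_i$ with each $Q_i$ countably generated. For $B\subseteq J$, we write
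$$G_B=R^{(B)},\qquad P_B=P\cap G_B,\qquad M_B=\sum_{j\in B}Rx_j\cong G_B/P_B.$$
We say that $B$ is \emph{closed} if $P_B$ is the sum of those $Q_i$ which are contained in $G_B$, and $B=\{\,j\in J\mid x_j\in M_B\,\}$. The sets $\emptyset$ and $J$ are closed, and so is the union of any chain of closed sets. For closed sets $B$ and $B'$, we have $B\subseteq B'$ if and only if $M_B\subseteq M_{B'}$.

\begin{lemma}\label{closed}
With the notation above, the following hold.
\begin{enumerate}
\item Every infinite subset of $J$ is contained in a closed set of the same cardinality.
\item If $B\subseteq B'$ are closed, then $P_B$ is a direct summand of $P_{B'}$, and
$$0\to P_{B'}/P_B\to G_{B'}/G_B\to M_{B'}/M_B\to0$$
is a projective resolution.
\item If $\Ext^1_R(M,R)=0$, then $M_B$ is a Whitehead module for every closed $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|B|=\mu$. All submodules of $M_B$ are $\mu$-generated, so $M_B$ has no strictly increasing chain of submodules of length $\mu^+$. By the choice of the generators, at most $\mu$ of the $x_j$ lie in $M_B$. Moreover $P_B$ is $\mu$-generated, and hence lies in the sum of at most $\mu$ of the $Q_i$. Enlarge $B$ by the indices of these $x_j$ and by the supports of these $Q_i$. Repeating this step countably many times and taking the union, we get a closed set of cardinality $\mu$.

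(2) Both $P_B$ and $P_{B'}$ are partial sums of $\bigoplus_iQ_i$, and $P_{B'}\cap G_B=P_B$. The assertion follows.

(3) By (2), both $M_B$ and $M/M_B$ have projective dimension at most one. In particular, $\Ext^1_R(M,R)\to\Ext^1_R(M_B,R)$ is surjective.
\end{proof}

\begin{proposition}\label{induction}
Assume $\VL$. If $R$ satisfies $(\W_\kappa)$ for $\kappa=\aleph_0$ and for all infinite $\kappa<|R|$, then $R$ satisfies $(\W)$.
\end{proposition}

\begin{proof}
We prove $(\W_\kappa)$ by induction on $\kappa$, and may assume that $\kappa$ is uncountable and $|R|\leq\kappa$. Let $M$ be $\kappa$-generated, with $\pd_RM\leq1$ and $\Ext^1_R(M,R)=0$. By Lemma \ref{reduction}, it is enough to show that $M$ is projective. In the notation above, we may assume that $|J|=\kappa$. Lemma \ref{closed} and the inductive hypothesis show that $M_B$ is projective for each closed $B$ with $|B|<\kappa$.

If $\kappa$ is singular, then Theorem \ref{singular} applies to the sets
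$$\mathcal S_\mu=\{\,M_B\mid B\text{ is closed and }|B|<\mu\,\},$$
because a chain in $\mathcal S_\mu$ comes from a chain of closed sets. Hence $M$ is projective.

Suppose that $\kappa$ is regular. Write $J$ as the union of a continuous increasing chain $(B_\alpha)_{\alpha<\kappa}$ of closed sets of cardinality less than $\kappa$, and denote the associated modules by $G_\alpha$, $P_\alpha$ and $M_\alpha$. If $\alpha<\beta<\gamma$ and $M_\gamma/M_\alpha$ is projective, then so is $M_\beta/M_\alpha$, since $\pd_R(M_\gamma/M_\beta)\leq1$. Restricting the chain to a closed unbounded subset of $\kappa$, we may therefore assume that $M_{\alpha+1}/M_\alpha$ is non-projective whenever $M_\beta/M_\alpha$ is non-projective for some $\beta>\alpha$. Set
$$S=\{\,\alpha<\kappa\mid M_{\alpha+1}/M_\alpha\text{ is not projective}\,\}.$$
If some closed unbounded set $C$ is disjoint from $S$, then $(M_\alpha)_{\alpha\in C}$ is a continuous chain with union $M$ whose first term and successive quotients are projective. In this case $M$ is projective. It remains to rule out that $S$ is stationary.

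Suppose that it is. By Theorem \ref{diamond}, there are linear maps $h_\alpha:G_\alpha\to R$ for $\alpha\in S$ such that every linear map $G\to R$ restricts to one of them. For $\alpha\in S$, the inductive hypothesis gives $\Ext^1_R(M_{\alpha+1}/M_\alpha,R)\neq0$. By Lemma \ref{closed} (2), there is a linear map $u_\alpha:P_{\alpha+1}\to R$ which vanishes on $P_\alpha$, but has no extension to $G_{\alpha+1}$ vanishing on $G_\alpha$.

We define compatible linear maps $f_\alpha:P_\alpha\to R$ by recursion, starting from $f_0=0$ and taking unions at limit ordinals. Given $f_\alpha$, extend it to some $f':P_{\alpha+1}\to R$, which is possible by Lemma \ref{closed} (2). If $\alpha\notin S$, set $f_{\alpha+1}=f'$. If $\alpha\in S$, then $f'$ and $f'+u_\alpha$ cannot both have extensions to $G_{\alpha+1}$ which agree with $h_\alpha$ on $G_\alpha$; the difference of two such extensions would contradict the choice of $u_\alpha$. Let $f_{\alpha+1}$ be one of these two maps having no such extension.

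The union of the $f_\alpha$ is a linear map $f:P\to R$. Since $\Ext^1_R(M,R)=0$, it extends to a linear map $h:G\to R$. Choose $\alpha\in S$ such that $h$ restricts to $h_\alpha$. Then the restriction of $h$ to $G_{\alpha+1}$ extends both $f_{\alpha+1}$ and $h_\alpha$, a contradiction.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{main}
Assume $\VL$.
\begin{enumerate}
\item If $|R|\leq2^{\aleph_0}$, then $R$ satisfies $(\W)$ if and only if $R$ is nowhere complete.
\item If $R$ is essentially of finite type over a field $k$, then $R$ satisfies $(\W)$.
\end{enumerate}
Whenever $(\W)$ holds, we have $\pd_RM=\sup\{\,i\mid\Ext^i_R(M,R)\neq0\,\}$ for every non-zero module $M$ of finite projective dimension.
\end{theorem}

\begin{proof}
In (1) we have $|R|\leq\aleph_1$, so Proposition \ref{induction} shows that $(\W)$ is equivalent to $(\W_{\aleph_0})$. Now apply Theorem \ref{countable}. In (2), an infinite cardinal less than $|R|$ is less than $|k|$. Hence the hypothesis of Proposition \ref{induction} holds by Proposition \ref{large field} and Corollary \ref{eft}. The last assertion follows from Lemma \ref{reduction}.
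\end{proof}

\begin{remark}\label{sharp}
(i) By \cite{ES1} and \cite[\S2]{Tr}, it is consistent with ZFC and GCH that every non-perfect ring has a module of projective dimension one whose $\Ext^1$ into the ring vanishes. In such a model, $(\W)$ fails for every non-Artinian $R$. So Theorem \ref{main} requires an axiom beyond ZFC and GCH.

(ii) Eklof and Shelah \cite[Theorem 1]{ES2} constructed in ZFC a principal ideal domain of cardinality $2^{\aleph_1}$ which is not a complete discrete valuation ring and does not satisfy $(\W_{\aleph_1})$. This ring is nowhere complete, and under $\VL$ it has cardinality $\aleph_2$. Hence the bound in Theorem \ref{main} (1) is optimal.
\end{remark}

Combining Theorem \ref{main} with Example \ref{examples} and Remark \ref{sharp} (i), we obtain the next statement. Each ring in it has finite global dimension.

\begin{corollary}
Let $n\geq1$, and let $R$ be one of the rings
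$$\Z[x_1,\dots,x_n],\quad \C[x_1,\dots,x_n],\quad \C\{x_1,\dots,x_n\},\quad \Q_p\langle x_1,\dots,x_n\rangle.$$
Then the assertion that all Whitehead $R$-modules are projective is independent of {\rm ZFC} together with {\rm GCH}, provided that {\rm ZFC} is consistent.
\end{corollary}

Over Gorenstein rings, we can also describe the Whitehead modules of infinite projective dimension.

\begin{corollary}
Assume $\VL$. Let $R$ be a Gorenstein ring of finite Krull dimension. Suppose that $R$ is nowhere complete with $|R|\leq2^{\aleph_0}$, or is essentially of finite type over a field. Then the Whitehead $R$-modules are exactly the Gorenstein projective modules.
\end{corollary}

\begin{proof}
Gorenstein projective modules are Whitehead by definition. Conversely, let $M$ be a Whitehead module. Like every $R$-module, it has finite Gorenstein projective dimension. By \cite[Lemma 2.17]{CFH}, there is an exact sequence $0\to M\to H\to G\to0$ such that $G$ is Gorenstein projective and $\pd_RH$ equals the Gorenstein projective dimension of $M$. Then $H$ is Whitehead, and so it is projective by Theorem \ref{main}.
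\end{proof}

\section{Slender modules}

This section gives another application of Theorem \ref{core}, again in ZFC.\medskip

An $R$-module $N$ is \emph{slender} if every linear map $R^{\N}\to N$ kills all but finitely many of the standard unit vectors. Jensen, J{\o}ndrup and Thorup \cite{JJT1} proved that a one-dimensional Noetherian domain is slender over itself unless it is complete local. They also proved slenderness for domains, other than fields, essentially of finite type over a field; further classes of rings are treated in \cite{JJT2}. The two results of \cite{JJT1} just quoted are cases of the next theorem.

\begin{theorem}\label{slender}
The ring $R$ is nowhere complete if and only if every finitely generated $R$-module with zero socle is slender.
\end{theorem}

\begin{proof}
Suppose that $D=R/\fp$ is complete local of dimension one, and let $a$ be a non-zero non-unit of $D$. Then $D$ has zero socle, and the map $(r_n)\mapsto\sum_nr_na^n$ shows that $D$ is not slender.

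Conversely, suppose that $R$ is nowhere complete. Let $N$ be finitely generated with zero socle, and let $f:R^{\N}\to N$ be linear. The submodules $\Pi_n=\prod_{i\geq n}R$ form a complete filtration of $R^{\N}$. By Lemma \ref{complete} and Theorem \ref{core}, there is $m$ such that $N'=f(\Pi_n)$ is independent of $n\geq m$. It suffices to show that $N'=0$.

Let $a\in R$. We claim that the filtration $(a^nN')$ of $N'$ is complete. An element of $\varprojlim N'/a^nN'$ is represented by the partial sums of a series $\sum_ja^jx_j$ with $x_j\in N'$. Choose $y_j\in\Pi_{m+j}$ with $f(y_j)=x_j$. The sum $z_n=\sum_{j\geq n}a^{j-n}y_j$ is finite in each coordinate, so it defines an element of $\Pi_m$. Then
$$f(z_0)-\sum_{j<n}a^jx_j=a^nf(z_n)\in a^nN'$$
for all $n$, which proves the claim.

By Theorem \ref{core}, the filtration $(a^nN')$ is stationary for every $a\in R$. If $\fm$ is a maximal ideal, then Nakayama's lemma shows that each $a\in\fm$ acts nilpotently on $N'_\fm$. Thus $\Supp N'$ consists of maximal ideals, and $N'$ has finite length. Since $N$ has zero socle, we conclude that $N'=0$.
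\end{proof}

Our final example shows that $(\W_{\aleph_0})$ can fail for a ring which is not itself complete.

\begin{example}
Let $R=\Z_p[x]$, where $\Z_p$ is the ring of $p$-adic integers, and regard $\Q_p$ as an $R$-module on which $x$ acts by zero. For $\fp=(x)$ and $t=p$, the complex $X$ in the proof of Proposition \ref{counterexample} is a free resolution of $\Q_p$. Hence $\Ext^i_R(\Q_p,R)=0$ for all $i$, whereas $\pd_R\Q_p=\pd_{\Z_p}\Q_p+1=2$. Therefore the kernel of
$$R^{(\N)}\longrightarrow\Q_p,\qquad e_n\longmapsto p^{-n},$$
is a countably generated Whitehead module which is not projective. By Theorem \ref{countable}, no such module exists over $\Z_{(p)}[x]$ or over $\Q_p[x]$.
\end{example}

\end{document}
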